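\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ug}{\mathcal U\mathfrak g}
\newcommand{\Sg}{\mathcal S\mathfrak g}
\newcommand{\id}{\mathrm{id}}

\title{\bf Nontrivial deformations of enveloping algebras\\
from associativity alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a finite-dimensional complex Lie algebra. A theorem of Bordemann,
Makhlouf and Petit says that Kontsevich's formula turns a polynomial
deformation of the linear Poisson structure of $\g^*$, with nonzero
first-order class, into a nontrivial deformation of the enveloping algebra
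$\Ug$. We prove it by one degree count and one Jacobi identity, written after
adjoining two conjugate variables. We use only the shape of Kontsevich's
formula and its associativity, which the statement presupposes. The Gutt
product, Dito's equivalence, the symmetrization map and $L_\infty$-morphisms
are not needed.
\end{abstract}

\noindent\textbf{Keywords}: enveloping algebra, star product, Poisson
structure, rigidity.

\noindent\textbf{AMS classification}: 16S30, 16S80, 53D55.

\tableofcontents

\section{Introduction}

The enveloping algebra $\Ug$ of a Lie algebra $\g$ is a basic example of
deformation quantization \cite{BFFLS}: it quantizes the linear Poisson
structure $P_0$ of $\g^*$. One may ask whether $\Ug$ can be deformed in its
turn, in the sense of Gerstenhaber \cite{Ge}. Bordemann, Makhlouf and Petit
call $\g$ \emph{strongly rigid} when every such deformation is trivial. Their
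main theorem \cite[Th\'eor\`eme 6.1]{BMP} obtains nontrivial deformations by
applying Kontsevich's formula \cite{Ko} to a polynomial Poisson structure
$P_t=P_0+tP_1+\cdots$ in which $P_1$ is not a coboundary.

Two approaches to this theorem are known to us. The original one passes from
Kontsevich's product to Gutt's \cite{Gu} through the explicit equivalence
computed by Dito \cite{Di}. It then uses the isomorphism of $\g$-modules
$\Sg\simeq\Ug$ and compares terms of highest degree. This comparison suffices
for homogeneous $P_1$, but in general it needs a supplement (see
Remark~\ref{top}). The second approach twists the formality morphism by $P_0$
to obtain an $L_\infty$-quasi-isomorphism with the Hochschild complex of
$\Ug$. It is sketched in \cite[\S8.3]{Ko} and developed by Bordemann and
Makhlouf \cite{BM} (see also the introduction of \cite{BEGM}). Pevzner and
Torossian \cite{PT} identified the resulting map in cohomology with the Duflo
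map.

Our aim is to dispense with both sets of tools. The one result that we quote
is that Kontsevich's formula is associative. This is a deep fact, but it is
built into the statement: for abelian $\g$ and $P_t=tP$, the theorem already
asserts it for any nonzero polynomial Poisson structure $P$. The rest of the
argument is as follows.
\begin{enumerate}
\item The first-order term of the deformed commutator on $\g$ is $K_2P_1$,
where $K_2$ is the identity plus an operator that lowers degrees
(Lemma~\ref{count}).
\item There is a second operator $K_1$ of the same form with
$K_2\delta=\delta_\star K_1$. Here $\delta$ and $\delta_\star$ are the
coboundary operators formed with the Poisson bracket and with the commutator
of $\Ug$ (Lemma~\ref{key}).
\item A trivial deformation gives $K_2P_1=\delta_\star Y$ for some $Y$. Hence
$P_1=\delta(K_1^{-1}Y)$, which proves the theorem (Theorem~\ref{main}).
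\end{enumerate}

The degree count and the restriction to commutators of linear functions come
from \cite{BMP}. The linear case is treated as in \cite[\S8.3.1]{Ko} and
\cite[Lemma 3]{Di}. An identity such as the one in step 2 is a known
consequence of the formality equations with one vector field inserted, see
\cite[\S4]{JSW} and \cite{CFT}. Our contribution is to derive it from
associativity, and to note that it finishes the proof without any comparison
of the modules $\Sg$ and $\Ug$. The device for deriving it is borrowed from
mechanics, where one adjoins time and energy to phase space.

Section 2 fixes the notation and Section 3 contains the degree count.
Section 4 gives the proof of the theorem, followed by two applications.

\section{Generalities}

\begin{enumerate}
\item A bivector $\pi$ on a polynomial algebra $A=\C[y_1,\dots,y_m]$ is viewed
as the bracket $\pi(f,g)=\sum\pi^{ij}\partial_if\,\partial_jg$, with
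$\pi^{ij}=-\pi^{ji}\in A$. We write $(V\wedge W)(f,g)=Vf\,Wg-Wf\,Vg$.
A \emph{formal Poisson structure} is a series $\pi=\sum_{a\ge0}t^a\pi_a$ of
bivectors that satisfies the Jacobi identity, that is, whose Schouten bracket
$[\pi,\pi]_S$ vanishes. It is a \emph{polynomial deformation} of $\pi_0$.

\item A deformation $\mu_t=\sum t^a\mu_a$ of a product or bracket $\mu_0$ on
$A$ is \emph{trivial} if
\begin{equation}\label{triv}
\varphi\big(\mu_t(f,g)\big)=\mu_0(\varphi f,\varphi g)
\end{equation}
for some series of linear maps $\varphi=\id+t\varphi_1+\cdots$. In the Poisson
case $\varphi$ must also preserve the commutative product.

\item Throughout, $\g$ is a finite-dimensional complex Lie algebra and
$\xi,\eta$ are elements of $\g$. The linear Poisson structure on $\Sg$ is given
by $P_0(\xi,\eta)=[\xi,\eta]$. Put $C^k=\mathrm{Hom}(\Lambda^k\g,\Sg)$. By the
Leibniz rule, $C^1$ is the space of derivations of $\Sg$ and $C^2$ is the
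space of bivectors. The coboundary of $X\in C^1$ is
\[
(\delta X)(\xi,\eta)=P_0(X\xi,\eta)+P_0(\xi,X\eta)-X[\xi,\eta].
\]

\item The \emph{degree} of a cochain is the largest degree of its values, with
$\deg0=-\infty$. Thus $\deg\delta X\le\deg X$. A linear map $K:C^k\to C^k$ is
\emph{unipotent} if $\deg(Kc-c)<\deg c$ for all $c\ne0$. Such a map is
bijective: its inverse is $\sum_{j\ge0}(\id-K)^j$, a finite sum on each
cochain.
\end{enumerate}

\section{Deformation quantization}

\subsection{Kontsevich's formula}

The formula \cite[\S2]{Ko} assigns to a bivector $\pi$, or to a series of
bivectors, the product
\[
f\star g=fg+\frac\lambda2\,\pi(f,g)+\sum_{r\ge2}\lambda^rB_r(f,g).
\]
Each $B_r$ is a finite linear combination of \emph{graph operators}, with
coefficients independent of $\pi$ and of the number of variables. A graph
operator is formed from the expression
$\pi^{i_1j_1}\cdots\pi^{i_rj_r}fg$. Each of the $2r$ derivatives
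$\partial_{i_k},\partial_{j_k}$ is applied to a prescribed factor other than
$\pi^{i_kj_k}$, and all indices are summed. Only operators that differentiate
both $f$ and $g$ occur. The values of the coefficients will play no role.

\begin{theorem}[M.~Kontsevich \cite{Ko}]\label{assoc}
If $\pi$ is a formal Poisson structure, then $\star$ is associative.
\end{theorem}

\noindent As usual, coefficients in $\C[[t]]$ are allowed because each term of
the associator is a universal multilinear expression in
$[\pi,\pi]_S,\pi,\dots,\pi$ (see \cite[\S6.4]{Ko} or \cite{BK}).

Give each variable $y_i$ the degree $0$ or $1$. For a bivector $Q$, write
$\deg Q\le d$ if
\[
\deg Q^{ij}\le\deg y_i+\deg y_j+d-2\qquad\text{for all }i,j.
\]
When all variables have degree $1$, this is the degree of Section 2. Since
$\partial_i$ lowers degrees by at least $\deg y_i$, a graph operator whose $r$
bivectors have degrees at most $d_1,\dots,d_r$ produces a polynomial of degree
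at most
\begin{equation}\label{deg}
\deg f+\deg g+\sum_{k=1}^r(d_k-2).
\end{equation}

\begin{lemma}\label{count}
Let $\pi=\sum t^a\pi_a$ be a series of bivectors with $\deg\pi_0\le1$ and
$\deg\pi_1\le d$.
\begin{enumerate}
\item[(a)] For polynomials $f,g$, the coefficient of each $t^k$ in $f\star g$
is a polynomial in $\lambda$. We may therefore set $\lambda=1$, and we do so
from now on.
\item[(b)] For linear forms $v,w$, the commutator
$[v,w]_\star=v\star w-w\star v$ satisfies
\[
[v,w]_\star=\pi_0(v,w)+t\big(\pi_1(v,w)+\text{terms of degree}<d\big)
\pmod{t^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e\ge1$ bound the degrees of $\pi_1,\dots,\pi_k$. In the coefficient of
$t^k$ in $B_r(f,g)$, each term has at most $k$ bivectors other than $\pi_0$.
By \eqref{deg} its degree is at most $\deg f+\deg g+k(e-1)-r$, so it vanishes
for large $r$.

(b) For $r\ge3$, the coefficients of $t^0$ and $t^1$ in $B_r(v,w)$ have degrees
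at most $2-r<0$ and $d+1-r<d$. In a nonzero term of $B_2(v,w)$, each of $v,w$
receives exactly one derivative, and by antisymmetry neither bivector sends
both its derivatives to the other. Hence $B_2(v,w)$ is a multiple of
$\sum\partial_l\pi^{ik}\,\partial_k\pi^{jl}\,\partial_iv\,\partial_jw$. This is
symmetric in $v,w$ and cancels in the commutator.
\end{proof}

\subsection{The enveloping algebra and its deformations}\label{env}

Let $\star_0$ be the product on $\Sg$ given by $P_0$, and let $[~,~]_0$ be its
commutator. Lemma~\ref{count}(b) gives $[\xi,\eta]_0=[\xi,\eta]$, and hence a
homomorphism $\Ug\to(\Sg,\star_0)$. By \eqref{deg}, the product
$\xi_1\star_0\cdots\star_0\xi_k$ equals $\xi_1\cdots\xi_k$ up to terms of lower
degree. The ordered monomials in a basis of $\g$, which span $\Ug$, are
therefore sent to a basis of $\Sg$. Thus
\[
\Ug\simeq(\Sg,\star_0).
\]
For $Y\in C^1$ we put
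\[
(\delta_\star Y)(\xi,\eta)=[Y\xi,\eta]_0+[\xi,Y\eta]_0-Y[\xi,\eta].
\]

For $Q\in C^2$, form the product $\star$ given by $P_0+tQ$, associative or not,
and define $K_2Q\in C^2$ by
\begin{equation}\label{K2}
[\xi,\eta]_\star=[\xi,\eta]+t\,(K_2Q)(\xi,\eta)\pmod{t^2}.
\end{equation}
The map $K_2$ is linear, and it is unipotent by Lemma~\ref{count}(b).

\section{Deformations of enveloping algebras}

\subsection{Two auxiliary variables}

\begin{lemma}\label{key}
There is a unipotent map $K_1:C^1\to C^1$ such that
$K_2\,\delta=\delta_\star K_1$.
\end{lemma}

\begin{proof}
Let $X\in C^1$ have degree at most $d$. Adjoin to $\Sg$ a variable $s$ of
degree $0$ and a variable $u$ of degree $1$, both annihilated by $X$. Transport
the Poisson structure $\pi_0=P_0+\partial_u\wedge\partial_s$ by the
automorphism $\psi=\exp(tsX)$. This gives a formal Poisson structure
$\pi(f,g)=\psi^{-1}\pi_0(\psi f,\psi g)$. Evaluation on pairs of variables
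shows that, modulo $t^2$,
\begin{equation}\label{pi}
\pi=(P_0+ts\,\delta X)+\partial_u\wedge(\partial_s+tX).
\end{equation}
We have $\deg\pi_0\le1$ and $\deg\pi_1\le d$, so Lemma~\ref{count} applies to
the associative product $\star$ given by $\pi$. We compute modulo $t^2$. No
coefficient of \eqref{pi} involves $u$, so in a graph operator a derivative
$\partial_u$ gives zero unless it falls on one of the two arguments.

\emph{Arguments without $u$.} Only the first summand of \eqref{pi} contributes.
On $\Sg[s]$ the product is therefore the one given by $P_0+ts\,\delta X$, with
$s$ treated as a scalar. In particular it is $\star_0$ modulo $t$, and
\begin{equation}\label{c1}
[\xi,\eta]_\star=[\xi,\eta]+ts\,(K_2\delta X)(\xi,\eta).
\end{equation}

\emph{Commutators with $u$.} Let $h\in\Sg$. A nonzero term of $[u,h]_\star$
contains the second summand of \eqref{pi} exactly once. If it contains
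$t\,\partial_u\wedge X$, all its other bivectors are $P_0$. If it contains
$\partial_u\wedge\partial_s$, then $\partial_s$ must fall on a factor
$ts\,\delta X$, and it removes the only $s$ present. In both cases the term
lies in $t\,\Sg$ and is linear in $X$. So the formula
\begin{equation}\label{c2}
[u,\xi]_\star=t\,(K_1X)(\xi)
\end{equation}
defines a linear map $K_1:C^1\to C^1$. It is unipotent by
Lemma~\ref{count}(b), since $\pi_1(u,\xi)=X\xi$. Modulo $t$, the same lemma
gives $[u,s]_\star=1$, and we have just seen that $[u,h]_\star=0$. As
$sh=s\star h$, the Leibniz rule yields
\begin{equation}\label{c3}
[u,sh]_\star=h\pmod t.
\end{equation}

Now substitute \eqref{c1}--\eqref{c3} into the Jacobi identity
\[
[u,[\xi,\eta]_\star]_\star
=[[u,\xi]_\star,\eta]_\star+[\xi,[u,\eta]_\star]_\star .
\]
The coefficient of $t$ reads
\[
(K_1X)[\xi,\eta]+(K_2\delta X)(\xi,\eta)
=[(K_1X)\xi,\eta]_0+[\xi,(K_1X)\eta]_0 ,
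\]
which says that $K_2\delta X=\delta_\star K_1X$.
\end{proof}

\subsection{The theorem}

\begin{theorem}[Bordemann, Makhlouf, Petit]\label{main}
Let $\g$ be a finite-dimensional complex Lie algebra and $P_0$ the linear
Poisson structure of $\g^*$. Let $P_t=\sum_{a\ge0}t^aP_a$, with
$P_a\in\Sg\otimes\Lambda^2\g^*$, satisfy $[P_t,P_t]_S=0$, and assume that $P_1$
is not a coboundary.

Then $P_t$ is a nontrivial deformation of $P_0$, and Kontsevich's formula for
$P_t$, at $\lambda=1$, is a nontrivial deformation of $\Ug$. In particular,
$\g$ is not strongly rigid.
\end{theorem}

\begin{proof}
If $\varphi$ trivialized $P_t$, the coefficient of $t$ in \eqref{triv} on
$\g\times\g$ would give $P_1=\delta(\varphi_1|_\g)$, which is excluded.

By Theorem~\ref{assoc}, Lemma~\ref{count}(a) and Section~\ref{env}, the product
$\star$ given by $P_t$ is an associative deformation of
$(\Sg,\star_0)\simeq\Ug$. Suppose that $\varphi$ trivializes it. Then
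$\varphi[\xi,\eta]_\star=[\varphi\xi,\varphi\eta]_0$, and by \eqref{K2} the
coefficient of $t$ in this equation is
\[
K_2P_1=\delta_\star(\varphi_1|_\g).
\]
Since $K_1$ is surjective, $\varphi_1|_\g=K_1X$ for some $X\in C^1$.
Lemma~\ref{key} then gives $K_2P_1=K_2\delta X$. Since $K_2$ is injective,
$P_1=\delta X$, a contradiction.
\end{proof}

\begin{remark}
The proof shows that the deformation is already nontrivial modulo $t^2$. It
applies without change to any other choice of universal coefficients for which
Theorem~\ref{assoc} holds.
\end{remark}

\begin{remark}\label{top}
A comparison of highest degrees, as at the end of the proof in the 2002
version of \cite{BMP}, shows only that the top homogeneous component of $P_1$
is a coboundary. This can happen when $P_1$ itself is not one. Take the
Heisenberg algebra $[p,q]=z$ and
\[
P_t=\partial_p\wedge\big((z-tz^2)\partial_q+t\,\partial_z\big),
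\]
which is Poisson because the two vector fields commute. The top component of
$P_1$ is $\delta(z^2\partial_z)$. However $P_1(p,z)=1$, whereas
$(\delta X)(p,z)$ is divisible by $z$ for every $X$. The proof above covers
such cases with no extra work.
\end{remark}

\subsection{Applications}

The introduction of \cite{BMP} announces the result for every nontrivial
deformation, with no condition on $P_1$. This version follows by a standard
normalization.

\begin{cor}\label{all}
Every nontrivial polynomial deformation of $P_0$ can be transported, by an
automorphism $\id+O(t)$ of $\Sg[[t]]$, to one whose Kontsevich product is a
nontrivial deformation of $\Ug$.
\end{cor}

\begin{proof}
If $P_t=P_0+t^kP_k+\cdots$ with $P_k=\delta X$, transport by $\exp(-t^kX)$
removes the term of order $k$. If this could be repeated indefinitely, the
composite would converge $t$-adically and trivialize $P_t$. We may thus assume
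that $P_k$ is not a coboundary. Then $\star=\star_0$ modulo $t^k$, and the
coefficient of $t^k$ in $[\xi,\eta]_\star$ is $(K_2P_k)(\xi,\eta)$.

Suppose that $\varphi=\id+t^j\varphi_j+\cdots$ trivializes $\star$. If $j<k$,
then $\varphi_j$ is a derivation of $\star_0$, so
$\exp(-t^j\varphi_j)\circ\varphi$ is a trivialization equal to $\id$ modulo
$t^{j+1}$. Hence we may take $j=k$. The coefficient of $t^k$ now gives
$K_2P_k=\delta_\star(\varphi_k|_\g)$, and we reach a contradiction as in
Theorem~\ref{main}.
\end{proof}

We also recover the linearization theorem \cite[Th\'eor\`eme 7.1]{BMP}.

\begin{cor}
Let a Poisson structure vanish at a point, and let its linear part there be
the structure $P_0$ of a strongly rigid Lie algebra. Then a formal change of
coordinates takes its Taylor series to $P_0$.
\end{cor}

\begin{proof}
Write the Taylor series as $\sum P_a$, with $P_a$ homogeneous of degree $a+1$,
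and apply the preceding normalization to $\sum t^aP_a$. By strong rigidity it
never stops. Since $\delta$ preserves homogeneous degree, the field $X$ at step
$k$ can be chosen homogeneous of degree $k+1$. Each $P_a$ then stays
homogeneous of degree $a+1$, and the composite converges at $t=1$ as a formal
change of coordinates.
\end{proof}

\end{document}
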